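\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Rh}{\hat R}
\newcommand{\Uh}{\hat U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\hg}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Uq}{U_q(\mathfrak{spo}(2n|2m))}
\newcommand{\SP}{\mathrm{SPO}_q(2n|2m)}
\newcommand{\SPSO}{\mathrm{SPSO}_q(2n|2m)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1.}\ }
                      {\hfill$\square$\par\medskip}

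\begin{document}

\begin{titlepage}
\hfill Claude. Autonomous unpublished manuscript
\vspace{25mm}
\begin{center}
{\LARGE\bf The quantum Berezinian of $\SP$\\[0.7ex]
and the duality with $\Uq$}
\end{center}
\vspace{20mm}
\begin{abstract}
\noindent
Scheunert defined the quantum supergroup $\SP$ by RTT--relations and
constructed a Hopf pairing with $\Uq$. We prove his conjectures on this
pairing for every $q$ that is not a root of unity. There is a quantum
Berezinian $B_q$, the pairing becomes non--degenerate on setting $B_q=1$,
and the quotient is the algebra of matrix elements of all
finite--dimensional modules with integral weights. The Berezinian and the
description of the radical in $\SP$ extend to every commutative ring in
which $q$ and $1+q^2$ are invertible, and $\SP$ is free over such a ring.
The condition on $1+q^2$ cannot be omitted.
\end{abstract}
\end{titlepage}
\setcounter{page}{2}

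\section{Introduction}
The algebra of functions on a quantum group can be presented by
RTT--relations \cite{RTF}, and it can be realized by matrix elements of
representations of a quantized enveloping algebra. For the classical groups
and generic $q$, the two constructions are compared by means of the
Peter--Weyl decomposition \cite{Hay}. For supergroups this tool is in
general not available, because the tensor powers of the vector module are
not completely reducible.

In Ref.~\cite{Sch}, Scheunert introduced the quantum supergroup $\SP$ by the
first method, using the $R$--matrix of Ref.~\cite{Srm}. He works over a
field of characteristic zero, with $q$ not a root of unity. His Theorem~3
provides a Hopf superalgebra pairing
\[ \varphi:\SP\times\Uq\longrightarrow\KK\,, \]
whose two radicals are left undetermined. In his final section he
conjectures that there is an even central group--like element $B_q$ with
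$B_q^2=1$ and $B_q\ne1$, and that $\varphi$ and the universal $r$--form pass
to the quotient
\[ \SPSO=\SP/(B_q-1)\,. \]
He describes the vanishing of the radical in this quotient as the best
possible outcome, and he suggests that $B_q$ should come from a Koszul
complex.

We prove all of this. We also show that the radical in $\Uq$ is zero, and
that $\SPSO$ is the algebra of matrix elements of {\em all}
finite--dimensional weight modules with integral weights (Theorems 2 and
3). Moreover, most of the theory needs no assumption on the characteristic
or on the order of $q$. Over any commutative ring in which $q$ and $1+q^2$
are invertible, $\SP$ is a free module, it has a Berezinian $B_q=1-2D$ with
a central idempotent $D$, and $D$ generates the annihilator of the integral
form of $\Uq$ (Theorems 1, 2 and 4). For $q^2=-1$ there is no Berezinian and
flatness fails (Theorem 5).

The closest earlier results known to us are the following. In the
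non--super case, quantum determinants of the orthogonal and symplectic
groups were studied by Hayashi \cite{Hay}, and integral bases in the
symplectic case by Oehms \cite{Oeh}. For $R$--matrices of Hecke type,
Berezinians were obtained from Koszul complexes by Lyubashenko and Sudbery
\cite{LSu} and by Phung Ho Hai \cite{Hai}. In the orthosymplectic case, and
for an indeterminate $q$, Lehrer, H.~Zhang and R.~B.~Zhang \cite{LZZ}
determined the tensor invariants in degrees below $2m(2n+1)$, and Hong and
Tsymbaliuk \cite{HT1} identified the Drinfeld--Jimbo algebra with its
RLL--realization. These works concern the enveloping superalgebra and its
modules. We know of no earlier construction of $B_q$ or determination of
the radical in $\SP$, even for indeterminate $q$. On the other hand, the
statement about the radical in $\Uq$ follows by a standard argument from the
presentation theorems of Refs.~\cite{Yam}, \cite{AAY}, \cite{Ang}.

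Our method is an induction on the rank by means of a big cell. For
$\mathrm{GL}_q(n)$, the use of the big cell goes back to Parshall and Wang
\cite{PWa} and to Takeuchi \cite{Tak}; for rank reduction in other
orthosymplectic settings see Ref.~\cite{HT2}. Here the cell turns out to be
dense at every step but one, and at the exceptional step the second
component of the supergroup appears.

The paper is organized as follows. In Section 2 we remove the sign factors
from the definition of $\SP$ and introduce its parabolic quotients. Section
3 deals with the first row of the matrix of generators. In Section 4 we
carry out the reduction of the rank and prove freeness. The Berezinian is
constructed in Section 5, and the duality is established in Section 6.
Section 7 treats the case $q^2=-1$, and Section 8 contains a short
discussion.

Finally, we fix some conventions. Except in Section 7, $\KK$ is a non--zero
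commutative algebra over
\[ \cA=\ZZ[q,q^{-1},(1+q^2)^{-1}]\,. \]
By the {\em field case} we mean that $\KK$ is a field of characteristic
zero in which $q$ is not a root of unity. We set $z=q-q^{-1}$, we write
$\doteq$ for equality up to a unit of $\KK$, and we use the notation
$\De(f)=\sum f_1\ot f_2$. The symbol $[i<j]$ is $1$ if $i<j$ and $0$
otherwise. Throughout, $m,n\ge1$.

\section{The Hopf algebras $H_r$ and some of their quotients}
We keep $n$ fixed and let the rank $r\ge0$ vary. The case of interest is
$r=n+m$; the values $r\le n$ give the symplectic quantum groups. Let $V$ be
free with basis $e_i$, $i\in I=\{\pm1,\dots,\pm r\}$. An index $i$ is
{\em even} if $|i|\le n$ and {\em odd} otherwise. Put $\si_{ij}=-1$ if $i$
and $j$ are both odd, and $\si_{ij}=1$ otherwise. Put $\lam_i=q$ for even
$i$ and $\lam_i=-q^{-1}$ for odd $i$, so that $\lam_i-\lam_i^{-1}=z$, and
\[ c_i=1\,,\qquad
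 c_{-i}=-q^{-1}(\lam_1\cdots\lam_{i-1})^{-2}\lam_i^{-1}\qquad(i>0)\,. \]
Define $b(e_i\ot e_j)=c_i\delta_{i,-j}$ and
$a=\sum_jc_j^{-1}e_{-j}\ot e_j$, and let
\begin{align*}
\Rh(e_i\ot e_i)&=\lam_i\,e_i\ot e_i\,,\\
\Rh(e_i\ot e_j)&=\si_{ij}\,e_j\ot e_i+z[i<j]\,e_i\ot e_j
                                              \qquad(i\ne\pm j)\,,\\
\Rh(e_i\ot e_{-i})&=\lam_i^{-1}e_{-i}\ot e_i+z[i<0]\,e_i\ot e_{-i}
                     -zc_i\sum_{j>i}c_j^{-1}e_{-j}\ot e_j\,.
\end{align*}
These are the invariant form, the invariant tensor and the braid generator
of Ref.~\cite{Sch}, with the basis rescaled so that $C^q_{i,-i}=1$ for
$i>0$. The operator $\Rh$ satisfies the braid relation, and $b\Rh=\nu b$,
$\Rh a=\nu a$ with $\nu=-q^{-1}(\lam_1\cdots\lam_r)^{-2}$.

Let $\mu_i=-\mu_{-i}$ be the weight of $e_i$, and let
$\Ga=\bigoplus_{i>0}\ZZ\mu_i$. Put $(\mu_i|\mu_j)=\si_{ii}\delta_{ij}$ for
$i,j>0$, and let $\theta$ be the bicharacter of $\Ga$ given by
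$\theta(\mu_i,\mu_j)=\si_{ij}q^{(\mu_i|\mu_j)}$. The operator $\Rh$
preserves weights, and
\begin{equation}\label{tri}
\Rh(e_i\ot e_j)\in\theta(\mu_i,\mu_j)\,e_j\ot e_i+\sum_{l>i}V\ot e_l\,.
\end{equation}
In particular, it is invertible.

Let $M$ be the ordinary (non--super) bialgebra generated by the entries of
a matrix $u=(u_{ij})$ and a central group--like element $Q$, with
$\De(u_{ij})=\sum_ku_{ik}\ot u_{kj}$ and relations
\begin{equation}\label{rel}
\Rh\,u_1u_2=u_1u_2\,\Rh\,,\qquad b\,u_1u_2=Qb\,,\qquad u_1u_2\,a=Qa\,.
\end{equation}
Then $H=H_r=M/(Q-1)$ is a Hopf algebra with the bijective antipode
$S(u_{ij})=c_{-j}c_{-i}^{-1}u_{-j,-i}$, and $H_0=\KK$. The monomials
$u_{\bi\bj}=u_{i_1j_1}\cdots u_{i_dj_d}$ of {\em length} $d$ are the matrix
elements of the comodule $V^{\ot d}$. The weights of $e_\bi$ and $e_\bj$
define a bigradation $H=\bigoplus H_{\alpha\beta}$. By \eqref{rel}, a linear
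form on $H$ is the same as a family of endomorphisms of the $V^{\ot d}$,
$d\ge0$, which commutes with $\Rh$, $a$ and $b$, applied at any position.
Convolution of forms corresponds to composition.

Over any $\KK$ we define $\SP$ by the relations of Ref.~\cite{Sch}. These
also say that $\Rh$, $a$ and $b$ are comodule maps. Matching the matrix
elements of the tensor powers therefore identifies $\SP$ with $H_{n+m}$
{\em as a bigraded coalgebra}. On $H_{\alpha\beta}\times H_{\alpha'\beta'}$
the two products differ by the sign $(-1)^{p(\alpha+\beta)p(\alpha')}$,
where $p$ is the parity of a weight. Hence multiplication by elements of
$H_{00}$ is the same in both. Likewise, the pairing and the $r$--form only
change by signs that depend on the weights. {\em It is thus sufficient to
prove our theorems for $H$.}

For $r>n$, the $r$--form $\varrho$ of \cite[Theorem 2]{Sch} is given by
$c(v\ot v')=\sum v'_0\ot v_0\,\varrho(v_1,v'_1)$, where $c$ is the braiding
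of tensor powers defined by $\Rh$. Its values on monomials are Laurent
polynomials, so it exists over every $\KK$. By \eqref{tri}, each term of
$c(e_\bi\ot e_\bj)$ other than the $\theta$--multiple of $e_\bj\ot e_\bi$
increases the sum of the indices on the strands of $\bi$, and hence changes
the weights of both factors. Consequently,
\begin{equation}\label{rho}
\varrho(f,f')=\varrho(f',f)=\ve(f)\ve(f')\qquad(f\in H_{00},\ f'\in H)\,.
\end{equation}
Since $\sum\varrho(f_1,f_1')f_2f_2'=\sum f_1'f_1\,\varrho(f_2,f_2')$, every
group--like element of $H_{00}$ is central.

For the symmetric form $(e_i,e_j)=c_i\delta_{ij}$, the operator $\Rh$ is
self--adjoint and $a$ is adjoint to $b$. Hence
$\tau(u_{ij})=c_i^{-1}c_ju_{ji}$ defines an involutive algebra automorphism
of $M$ and of $H$ which reverses the coproduct.

In the field case, let $U=U_r$ be the quantum superalgebra of
Ref.~\cite{Srm}, or $U_q(\mathfrak{sp}(2r))$ if $r\le n$. We write
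$E_s,F_s,K_s$, $1\le s\le r$, for the generators labelled there by $-s$. The
simple roots are $\alpha_1=2\mu_{-1}$ and $\alpha_s=\mu_{-s}-\mu_{1-s}$ for
$s\ge2$, and $K_s$ acts on the weight $\beta$ by $q^{(\alpha_s|\beta)}$. Up
to non--zero factors, $E_1$ maps $e_1$ to $e_{-1}$, while $E_s$ maps $e_s$
to $e_{s-1}$ and $e_{1-s}$ to $e_{-s}$; the other basis vectors are
annihilated. Let $\Uh$ be the ordinary Hopf algebra obtained by adjoining
the parity operator \cite{Maj} (for $r\le n$ put $\Uh=U$). For $\alpha$ in
the root lattice it contains the group--like element $G_\alpha$ which acts
on the weight $\beta$ by $\theta(\alpha,\beta)$. Both $X=E_s$ and
$X=F_s':=F_sK_s$ satisfy
\begin{equation}\label{cop}
\De(X)=X\ot1+G_{\alpha_s}\ot X\,.
\end{equation}
Let $U^+$ and $U^-$ be generated by the $E_s$ and the $F'_s$, respectively.
The action on the $V^{\ot d}$ defines a Hopf algebra map $\Uh\to H^\circ$,
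which is Scheunert's pairing; we write it as $X(f)$. The form
$E_s\circ\tau$ satisfies \eqref{cop} and has weight $-\alpha_s$. On $V$ it
has at most two non--zero entries, whose ratio is fixed by the invariance of
$b$. Thus $E_s\circ\tau\doteq F'_s$, and clearly
$G_\alpha\circ\tau=G_\alpha$.

We return to a general $\KK$. Let $r\ge1$, and put
\[ o=-r\,,\qquad x_j=u_{oj}\,,\qquad y_j=\tau(x_j)\doteq u_{jo}\,,\qquad
   t=x_o=y_o\,. \]
By \eqref{tri}, the row $(k,o)$ of the first relation in \eqref{rel} reads
\[ x_i\,u_{kj}\doteq\sum_{l',l}u_{kl'}\,x_l\,\Rh^{l'l}_{ij}\,, \]
and only terms with $l\ge i$ occur. Hence the left ideal
$\mathfrak x=\sum_{j>o}Mx_j$ is two--sided, and so is
$\mathfrak y=\tau(\mathfrak x)$. The cases $j=o$ and $i=r$, together with
$\tau$, give
\begin{equation}\label{comm}
x_iy_k\doteq y_kx_i\,,\qquad x_ru_{kj}\doteq u_{kj}x_r
                                                \qquad(i,j,k\in I)\,.
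\end{equation}
In $H$ we have $\sum_jc_j^{-1}x_{-j}u_{rj}=1$ and
$\sum_jc_j^{-1}u_{r,-j}x_j=c_o^{-1}$. By iteration, the span
$\mathcal W_d$ of the words of length $d$ in the $x_j$, $j\in I$, satisfies
\begin{equation}\label{unit}
\mathcal W_dH=H=H\mathcal W_d\qquad\text{for all $d$}\,.
\end{equation}

Put $\hg(o)=0$, $\hg(r)=2$, and $\hg(j)=1$ for $|j|<r$. We give $u_{ij}$
the {\em height} $\hg(i)+\hg(j)$ and the {\em degree} $\hg(j)-\hg(i)$. The
algebra $M$ is graded by length and by height ($Q$ has length $2$ and height
$4$), and $H$ is graded by degree. Define
\[ P^+=H/\mathfrak yH\,,\qquad P^-=H/\mathfrak xH\,,\qquad
   L=H/(\mathfrak x+\mathfrak y)H\,. \]
In $P^+$ the second relation in \eqref{rel} gives
$tu_{rj}=u_{rj}t=\delta_{rj}$. So $t$ is invertible in $P^+$, and
$\mathfrak yH$ is the ideal generated by all $u_{ij}$ of negative degree.
Applying $\tau$ gives the corresponding statement for $P^-$. It follows
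that $P^\pm$ and $L$ are Hopf algebras, that $P^+$ is graded by the
non--negative integers, and that its part of degree zero maps isomorphically
onto $L$. We identify the two and denote every projection onto $L$ by $\pi$.
Then
\begin{equation}\label{Pdec}
P^+=L\oplus\sum_{j>o}P^+x_j\,.
\end{equation}
Furthermore,
\begin{equation}\label{levi}
L=\bigoplus_{e\in\ZZ}H_{r-1}t^e\,,\qquad
tu_{ij}=\si_{oi}\si_{oj}u_{ij}t\quad(|i|,|j|<r)\,.
\end{equation}
Indeed, write $V=\KK e_o\oplus V'\oplus\KK e_r$. The blocks of $\Rh$, $a$,
$b$ are multiples of the corresponding maps for $V'$, of identity maps, or
of the signed flips between $V'$ and $e_{\pm r}$. For a block diagonal $u$,
the relations \eqref{rel} with $Q=1$ are therefore equivalent to the
relations of $H_{r-1}$, the relation $u_{rr}=t^{-1}$, and the commutation
rule in \eqref{levi}.

\section{The first row of the matrix of generators}
Put $\lam=\lam_r$. The row $(o,o)$ of \eqref{rel} says that
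$e_i\ot e_j\mapsto x_ix_j$ annihilates $a$ and the image of $\Rh-\lam$.
Since $q+q^{-1}$ is a unit, we obtain in $M$
\begin{align}
x_j^2&=0&&(r>n,\ j\text{ even})\,,\label{r1}\\
\lam\,x_ix_j&=\si_{ij}\,x_jx_i&&(i>j,\ i\ne-j)\,,\label{r2}\\
\lam\,x_ix_{-i}&=\lam_i^{-1}x_{-i}x_i-z\sum_{j>i}x_{-j}x_j
                                             &&(i>0)\,.\label{r3}
\end{align}
We insert \eqref{r3} into $\sum_jc_j^{-1}x_{-j}x_j=0$ and use the
telescoping sum $\lam_j^{-1}c_{-j}^{-1}-z\sum_{0<i<j}c_{-i}^{-1}=-q$. The
result is $(1-q\lam^{-1})\sum_{j>0}x_{-j}x_j=0$. For $r>n$ the first factor
is $1+q^2$, and therefore
\begin{align}
t\,x_r&=-\sum_{0<j<r}x_{-j}x_j\,,\label{r4}\\
\lam\,x_ix_{-i}&=\lam_i\,x_{-i}x_i+z\sum_{0<j<i}x_{-j}x_j
                                        \qquad(i>0)\,.\label{r5}
\end{align}

A monomial in the $x_j$ is {\em ordered} if its indices increase weakly.
Using \eqref{r2} and \eqref{r3}, every word can be written in terms of
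ordered monomials of the same length. The process terminates, since each
step removes an inversion or increases the sum of the absolute values of
the indices. For $r>n$ we may use \eqref{r5} in place of \eqref{r3}, and
then the additional terms decrease this sum.

We call an ordered monomial $x^\bb=\prod_{j>o}x_j^{\bb_j}$ {\em standard}
if $r\le n$, or if $r>n$, $\bb_r=0$, and $\bb_j\le1$ for even $j$. From now
on $\ba,\bb$ denote exponents of standard monomials. We write $l(\bb)$ for
the length and $|\bb|$ for the height of $x^\bb$, and $y^\ba=\tau(x^\ba)$.
For $r>n$ the letter $x_r$ can be eliminated by \eqref{r4}. Hence, for any
$r$, a word $w$ of height $N$ in the $x_j$ satisfies
\begin{equation}\label{str}
wt^N\in\sum_{e\ge0}\ \sum_{|\bb|=N}\KK\,t^ex^\bb\,.
\end{equation}
Together with \eqref{Pdec}, this gives $P^+=\sum_\bb Lx^\bb$.

The proof of the next lemma uses the familiar technique of leading words in
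quantum shuffle products (see Ref.~\cite{Lec}).

\begin{lemma}\label{indep}
In the field case, the standard monomials are linearly independent as
linear forms on $U^+$.
\end{lemma}
\begin{proof}
Write $Z_1Z_2\cdots Z_{2r-1}=E_r\cdots E_2E_1E_2\cdots E_r$. For $j>o$,
exactly one word $W_j$ in the $E_s$ is non--zero on $x_j$. As $j$ increases,
$W_j$ runs through the initial segments $Z_1\cdots Z_p$. By \eqref{cop}, the
value of a word $W$ on $x_{j_1}\cdots x_{j_d}$ is a non--zero constant times
a sum over all ways of writing $W$ as a shuffle of
$W_{j_1},\dots,W_{j_d}$. A shuffle contributes the product of the
$\theta(\alpha_s,\alpha_{s'})$ over all pairs of letters $E_s,E_{s'}$ whose
order it has reversed.

Let $r>n$. Each $W_j$ with $|j|<r$ begins with $E_r$ and does not contain
it again. Order the letters so that $E_r$ is the smallest. In a
lexicographically largest shuffle, no word is begun before the preceding one
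is finished, and the longer words come first. The largest shuffle of
$x^\bb$ therefore determines $\bb$, and the only freedom in forming it is to
permute equal words. Its value is a non--zero multiple of
\[ \prod_{j\ \rm odd}\ \sum_{w\in S_{\bb_j}}q^{-2\ell(w)}\,, \]
where $\ell(w)$ is the number of inversions, because
$\theta(\mu_o-\mu_j,\mu_o-\mu_j)=q^{-2}$ for odd $j$ with $|j|<r$. This
product of $q$--factorials is not zero.

Let $r\le n$. Denote by $N_p(\bb)$ the number of factors of $x^\bb$ whose
word has at least $p$ letters, and put
$W(\bb)=Z_1^{N_1(\bb)}\cdots Z_{2r-1}^{N_{2r-1}(\bb)}$. Suppose that
$W(\bb)$ is a shuffle belonging to $x^{\bb'}$. For $p\ge r$, the $p$th
letter of a word $W_j$ is $E_1$ or comes after $E_1$, so it must lie in the
$p$th block of $W(\bb)$. Thus $N_p(\bb')\le N_p(\bb)$ for $p\ge r$. If
equality holds for all these $p$, a count of the letters gives $\bb'=\bb$,
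and for every $p$ the $p$th block consists of the $p$th letters of the
words, in any order. The value of $W(\bb)$ on $x^\bb$ is thus again a
non--zero multiple of a product of $q$--factorials.

In both cases the matrix of values is triangular with non--zero diagonal.
\end{proof}

\begin{lemma}\label{forms}
For every $\KK$ there are unique linear forms $\xi_\bb$ on $P^+$ such that
\begin{equation}\label{xi}
\xi_\bb(fx^{\bb'})=\ve(f)\,\delta_{\bb\bb'}\qquad(f\in L)\,.
\end{equation}
In the field case, $\xi_\bb$ is given by an element $G_{-\beta}X$ with
$X\in U^+$ of weight $\beta$.
\end{lemma}
\begin{proof}
Uniqueness holds because $P^+=\sum Lx^\bb$. In the field case define
$\Theta:P^+\to P^+$ by $\Theta(f)=\sum S(\pi(f_1))f_2$. Since
$(\pi\ot\id)\De(x_j)=t\ot x_j$, we have
$\Theta(fx^\bb)=\ve(f)\,t^{-l(\bb)}x^\bb$ for $f\in L$. On $U^+$, the form
$t^{-l(\bb)}x^\bb$ is a non--zero multiple of $x^\bb$. It is supported on one
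weight $\beta$, and only finitely many $\bb$ belong to each $\beta$. By Lemma
\ref{indep} there is $Y\in U^+$ of weight $\beta$ with
$Y(t^{-l(\bb')}x^{\bb'})=\delta_{\bb\bb'}$. Then
\[ \xi_\bb=Y\circ\Theta=\sum(S(Y_1)\circ\pi)\,Y_2 \]
satisfies \eqref{xi}. By \eqref{cop} we can take $Y_2\in U^+$ and
$S(Y_1)\in G_{-\beta}U^+$, and composition with $\pi$ only deletes the words
containing $E_r$. So $\xi_\bb$ has the asserted form.

Over $\QQ(q)$, Eqn.~\eqref{xi} shows that $\xi_\bb$ has values in $\cA$ on
the image of the $\cA$--form of $P^+$. Hence $\xi_\bb$ exists over $\cA$,
and by base change over $\KK$.
\end{proof}

We put $\eta_\ba=\xi_\ba\circ\tau$. These are the corresponding forms on
$P^-$. In the field case they are given by elements of $U^-G_{-\beta}$.

\section{Reduction of the rank}
For $f\in H$ define
\[ \Phi_{\ba\bb}(f)=\sum\eta_\ba(f_1)\,\pi(f_2)\,\xi_\bb(f_3)\in L\,,
   \qquad\Phi(f)=(\Phi_{\ba\bb}(f))_{\ba,\bb}\,. \]
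The same formula defines $\Phi_{\ba\bb}$ on $M$, with $\pi$ the projection
onto $M/\mathfrak m$, where $\mathfrak m=\mathfrak x+\mathfrak y$. There
$\Phi_{\ba\bb}$ preserves the length and lowers the height by
$|\ba|+|\bb|$. In particular, $\Phi(f)$ has only finitely many non--zero
entries.

The iterated coproduct gives an algebra map
$M\to P^-\ot M/\mathfrak m\ot P^+$ with $x_j\mapsto t\ot t\ot x_j$ and
$y_j\mapsto y_j\ot t\ot t$. Moreover, $\xi_\bb$ vanishes outside the degree
$|\bb|$. Together with \eqref{comm} and \eqref{xi}, this yields the following
rules. There are units $\kappa_{\ba\bb}$ such that
\begin{equation}\label{P1}
\Phi_{\ba\bb}(ft)=\kappa_{\ba\bb}\,\Phi_{\ba\bb}(f)\,t\,.
\end{equation}
Next, $\Phi_{\ba\bb}(fw)=0$ if $w$ is a word in the $x_j,y_j$ of height
greater than $|\ba|+|\bb|$, and
\begin{equation}\label{P2}
\Phi_{\ba\bb}(fy^{\ba'}x^{\bb'})\doteq
\delta_{\ba\ba'}\delta_{\bb\bb'}\,\pi(f)\,t^{l(\ba)+l(\bb)}
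\quad\text{if }|\ba|+|\bb|\le|\ba'|+|\bb'|\,.
\end{equation}
Finally, if $h\in H$ and $\sum h_1\ot h_2\ot h_3\in H_{00}^{\ot3}$, then
\begin{equation}\label{P3}
\Phi(hf)=\pi(h)\,\Phi(f)\,.
\end{equation}

\begin{lemma}\label{cell}
An element $f\in H$ satisfies $\Phi(f)=0$ if and only if $ft^N=0$ for some
$N$.
\end{lemma}
\begin{proof}
Sufficiency follows from \eqref{P1}, since $t$ is invertible in $L$. We
prove necessity in $M$ first. Let $\mathcal F^N$ be the left ideal generated
by the words in the $x_j,y_j$ of height at least $N$. By \eqref{comm} it is
stable under right multiplication by $t$, and by \eqref{P1} so is
$\ker\Phi$. Suppose that $f\in\mathcal F^N\cap\ker\Phi$. By \eqref{comm} and
\eqref{str},
\[ ft^N\equiv\sum_{|\ba|+|\bb|=N}f_{\ba\bb}\,y^\ba x^\bb
   \pmod{\mathcal F^{N+1}} \]
with $f_{\ba\bb}\in M$. Now \eqref{P2} gives
$f_{\ba\bb}t^{l(\ba)+l(\bb)}\in\mathfrak m=\sum_{j>o}(Mx_j+My_j)$, and hence
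$ft^{2N}\in\mathcal F^{N+1}$. Starting from $\mathcal F^0=M$, we see that for
$f\in\ker\Phi$ and every $N$ some $ft^e$ lies in $\mathcal F^N$. As $t$ has
height zero, $ft^e=0$ once $N$ exceeds all heights occurring in $f$.

Now let $f\in H$ and $\Phi(f)=0$. We may assume that the lengths of the
monomials in $f$ all have the same parity. Then $f$ has a preimage
$\tilde f\in M$ which is homogeneous with respect to the length. The finitely
many non--zero $\Phi_{\ba\bb}(\tilde f)$ are homogeneous multiples of $Q-1$,
so they are annihilated by a power $Q^e$. Thus $\Phi(Q^e\tilde f)=0$, and the
first part applies.
\end{proof}

\begin{lemma}\label{dense}
Let $r\ne n+1$. If $f\in H$ and $ft^e=0$, then $f=0$. Hence $\Phi$ is
injective.
\end{lemma}
\begin{proof}
Let $J$ be the set of all $f$ with $ft^e=0$ for some $e$. It is stable under
right multiplication by the $x_j$. Let $\rho(f)=\sum f_0\ot f_1$ denote the
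coaction $H\to H\ot P^-$. We have $\rho(t)=t\ot t+\sum_{j>o}x_j\ot u_{jo}$.

Let $f\in J$, so that $\rho(f)\rho(t)^e=0$. Write $\rho(f)=\sum_{d\ge0}T_d$,
where the second factor of $T_d$ has degree $-d$. Then $T_d(t^e\ot t^e)$ is a
sum of terms $T_{d'}(w\ot h)$, with $d'<d$ and with $w$ a word in the $x_j$.
Since $t$ is invertible in $P^-$ and $wt\doteq tw$, induction on $d$ shows
that $\rho(f)(t^N\ot1)=0$ for large $N$. Consequently,
\[ (f\ot1)\,\rho(t^N)=\sum(1\ot S^{-1}(f_1))\,\rho(f_0t^N)=0\,. \]
The component whose second factor has the left weight $N\mu_j$ gives
\[ fx_j^N\ot y_j^N=0\qquad(j\in I)\,. \]

We claim that $fx_j^N=0$ for large $N$. This is clear if $j=o$ or if
\eqref{r1} applies. Otherwise it suffices to find $\bb$ such that
$\eta_\bb(y_j^N)=\xi_\bb(x_j^N)$ is a unit. This is immediate if $x_j^N$ is
standard. There remains the case $j=r\ge n+2$. Here $r-1$ is odd, so that
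$x^\bb=x_{1-r}^Nx_{r-1}^N$ is standard. By \eqref{r4},
$t^Nx_r^N\doteq(\sum_{0<i<r}x_{-i}x_i)^N$. When we order this expression by
\eqref{r2} and \eqref{r5}, the monomial $x^\bb$ arises only from
$(x_{1-r}x_{r-1})^N$, and its coefficient is a unit. The claim follows.

Thus each $x_j$ acts locally nilpotently on $J$. Applying this to the
indices in increasing order, we see that $fw=0$ for all but finitely many
ordered monomials $w$. So $f\mathcal W_d=0$ for large $d$, and $f=0$ by
\eqref{unit}.
\end{proof}

In the excluded rank, the argument breaks down for a good reason.

\begin{lemma}\label{exc}
Let $r=n+1$. There is a central idempotent $D\in H_{00}$ such that, for all
$N>n$,
\[ t^NH=(1-D)H\,,\qquad u_{or}^NH=u_{ro}^NH=DH=\ker\Phi\,, \]
and
\begin{equation}\label{DD}
\De(D)=D\ot(1-D)+(1-D)\ot D\,,\qquad\ve(D)=0\,.
\end{equation}
The $\KK$--modules $DH$ and $(1-D)H$ are isomorphic, and some linear form on
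$H$ has the value $1$ on $D$.
\end{lemma}
\begin{proof}
Put $s=x_r$. By \eqref{comm}, $s^NH=Hs^N$, and $t$ and $s$ commute with all
$x_j$ up to units. All indices other than $o$ and $r$ are even. By
\eqref{r1}, \eqref{r2} and \eqref{r5}, a word in the $x_j$ with more than
$2n$ even indices vanishes. So \eqref{r4} gives $t^Ns^N=s^Nt^N=0$ for $N>n$,
and \eqref{unit} gives
\[ 1=t^Nh+s^Nh'=\tilde ht^N+\tilde h's^N\,, \]
where we may assume that all four summands lie in $H_{00}$. Since $t^N$
annihilates the ideal $s^NH$ from both sides, $D=s^Nh'$ is a right identity
and $\tilde h's^N$ a left identity of this ideal. They coincide and form a
central idempotent. In $(1-D)H$ the element $t$ is invertible and $s^N=0$. In
$DH$ the roles are exchanged. Hence $D$ does not depend on $N$, and Lemma
\ref{cell} gives $\ker\Phi=DH$. From $\tau(t)=t$ and $S(s)\doteq s$ we get
$\tau(D)=S(D)=D$, and in particular $u_{ro}^NH=DH$.

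Write $u_{o\bj}=x_{j_1}\cdots x_{j_d}$, and similarly $u_{\bj o}$ and
$u_{\bj r}$. If $o$ occurs more than $n$ times in $\bj$, then
$u_{o\bj},u_{\bj o}\in(1-D)H$ and $u_{\bj r}\in DH$. If $r$ occurs more than
$n$ times, the same holds with $D$ and $1-D$ exchanged. (For $u_{o\bj}$ this
is clear; the other cases follow by applying $\tau$ and $S$.) For large $d$,
one of these alternatives holds whenever $u_{o\bj}\ne0$. Let $D^{(2)}$ be the
central idempotent on the right hand side of the first equation in
\eqref{DD}. We conclude that
\begin{align*}
\De(t^d)&=\sum u_{o\bj}\ot u_{\bj o}\in(1-D^{(2)})(H\ot H)\,,\\
\De(s^d)&=\sum u_{o\bj}\ot u_{\bj r}\in D^{(2)}(H\ot H)\,.
\end{align*}
The same inclusions then hold for $\De(1-D)$ and $\De(D)$. Their sum is
$1\ot1$, so $\De(D)=D^{(2)}$. Also $\ve(D)=0$, since $\ve(s)=0$.

So far, $D$ might be zero. To exclude this we use a half twist, in the
spirit of Refs.~\cite{KRe}, \cite{STi}. Let $\beta_d$ be the operator on
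$V^{\ot d}$ defined by the positive half--twist braid, and put
\[ \omega_d(e_{i_1}\ot\dots\ot e_{i_d})=e_{-i_d}\ot\dots\ot e_{-i_1}\,. \]
The map $\omega_2$ is the identity on the weight zero subspace of $V\ot V$,
and the formulae for $\Rh$ show that it commutes with $\Rh$ on the sum of the
other weight spaces. Hence $\omega$ intertwines $\Rh$, $a$, $b$ at any
position with the same maps at the mirror position. The half twist does the
same for $\Rh$. By naturality of the braiding it does so for $a$ and $b$ as
well, except that $\beta_d$ has one additional crossing of the two strands
concerned, which contributes the factor $\nu$. Therefore the invertible
operators
\[ g_d=\nu^{-\lfloor d/2\rfloor}\beta_d\,\omega_d \]
commute with $\Rh$, $a$ and $b$. They define a convolution invertible linear
form $g$ on $H$. Note that $g(1)=1$ and that $g(s^N)$ is a unit.

For even $d$ we have $g_{d+d'}=c\circ{\rm flip}\circ(g_d\ot g_{d'})$, with
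the ordinary flip of the two blocks. In other words,
\[ g(ff')=\sum\varrho(f'_1,f_1)\,g(f_2)\,g(f'_2) \]
if $f$ is a combination of monomials of even length. This applies to
$f=1-D\in H_{00}$. By \eqref{DD} and \eqref{rho} we obtain
$g((1-D)f')=g(1-D)g(f')$. The choice $f'=s^N$ shows that $g(1-D)=0$. Thus $g$
vanishes on $(1-D)H$, and $g(D)=1$. By \eqref{DD}, the linear automorphism
$f\mapsto\sum f_1g(f_2)$ of $H$ exchanges $DH$ and $(1-D)H$.
\end{proof}

We can now show that $H_r$ is projective over $\cA$, by induction on $r$. By
\eqref{levi}, $L$ is projective. The map $\Phi$ commutes with base change.
For $r\ne n+1$ it is injective over every commutative $\cA$--algebra, in
particular over the square zero extension of $\cA$ by an arbitrary module. So
$\Phi$ embeds $H$ as a pure submodule into a direct sum of copies of $L$. A
countably generated pure submodule of a projective module is flat and
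Mittag--Leffler, and hence projective \cite{RGr}. For $r=n+1$ this argument
applies to $(1-D)H$, and $DH$ is isomorphic to it. Finally, for $r\ge1$ the
module $H_r$ is not finitely generated, since it maps onto $L$. Over a
Noetherian domain, such a projective module is free \cite{Bas}. This gives
our first result.

\begin{theorem}
The Hopf superalgebra $\SP$ is free as a module over
$\ZZ[q,q^{-1},(1+q^2)^{-1}]$, and hence over every $\KK$.
\end{theorem}

We record another consequence. If $r\le n$ and $B\in H_{00}$ is group--like,
then $\pi(B)$ is an element of the same kind in $H_{r-1}$. Induction,
\eqref{P3} and Lemma \ref{dense} give
\begin{equation}\label{triv}
B=1\qquad(r\le n,\ B\in H_{00}\text{ group--like})\,.
\end{equation}

\section{The quantum Berezinian}
In this section we work over $\cA$, with $r\ge n$. Let $\Lambda=\Lambda_r$
be the subalgebra generated by the $x_j$, $|j|\le r$, in the algebra $P^+$
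{\em of rank $r+1$}. By Lemma \ref{forms}, the ordered monomials with
exponents at most $1$ at the even indices form a basis. Thus \eqref{r1},
\eqref{r2} and \eqref{r5}, with $\lam=-q^{-1}$, are defining relations. The
map $(\id\ot\pi)\De$ makes $\Lambda$ an $H_r$--comodule algebra, a quotient
of the tensor algebra of $V$.

Let $\Sigma=\Sigma_r$ be the algebra with generators $v_j$, $j\in I$, and
relations
\begin{gather*}
v_j^2=0\quad(j\text{ odd})\,,\qquad
q\,v_iv_j=\si_{ij}v_jv_i\quad(i>j,\ i\ne-j)\,,\\
q\,v_iv_{-i}=\lam_i^{-1}v_{-i}v_i-z\sum_{j>i}v_{-j}v_j\quad(i>0)\,.
\end{gather*}
This is the quantum superspace of \cite[Section 6]{Sch}. We claim that the
relations of $\Lambda$ and of $\Sigma$ are orthogonal for the invariant
perfect pairing
\[ \langle e_i\ot e_j\,,e_k\ot e_l\rangle=b(e_j\ot e_k)\,b(e_i\ot e_l)\,. \]
For non--zero weights, and for two relations of weight zero with the same
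index, this amounts to $q\lam=-1$. The relation \eqref{r5} with index $l$ and
the last relation of $\Sigma$ with index $i$ have disjoint supports if
$l<i$. If $l>i$, their orthogonality is the telescoping identity
\[ \lam_lc_{-l}+z\sum_{i<j<l}c_{-j}=\lam_i^{-1}c_{-i}\,. \]
The two modules of relations are direct summands of complementary ranks, so
each is the annihilator of the other. Hence $\Sigma$ is an $H$--comodule
algebra, and it is the quadratic dual of $\Lambda$.

The ordered monomials with exponents at most $1$ at the odd indices span
$\Sigma$, as in Section 3. They form a basis. Indeed, over $\QQ(q)$ the
algebra $\Lambda$ is a PBW algebra for the order
$x_{-1}<x_1<x_{-2}<x_2<\cdots$, since its relations rewrite the unordered
quadratic monomials in terms of lexicographically smaller ones and the
remaining monomials have the right number. It is therefore Koszul, and the
Hilbert series satisfy $h_\Sigma(T)h_\Lambda(-T)=1$
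\cite[Chapters 2 and 4]{PPo}. This gives
$h_\Sigma(T)=(1+T)^{2(r-n)}(1-T)^{-2n}$, as required.

Consider the Koszul complex
\[ C_r=\Sigma\ot\Lambda\,,\qquad
   \partial(v\ot x)=\sum_jc_j^{-1}\,vv_{-j}\ot x_jx\,. \]
The map $\partial$ inserts the invariant $a$, so it is a comodule map, and
$\partial^2=0$ by quadratic duality. Put
\[ \Omega=\prod_{j\ \rm odd}v_j\ \ot\prod_{j\ \rm even}x_j\,, \]
with both products in increasing order. The $v_j$ with odd $j$ generate a
subalgebra whose top degree is spanned by the first factor. The same holds
for the $x_j$ with even $j$ and the second factor. Hence $\partial\Omega=0$.

\begin{lemma}\label{kos}
After any base change, the cohomology of $C_r$ is free of rank one, with the
class of $\Omega$ as a basis.
\end{lemma}
\begin{proof}
Give $x_j$ the level $|j|$ and $v_j$ the level $-|j|$. The additional terms
which arise in ordering a word have lower level, in both algebras. So the
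level defines a filtration of the complex, which is finite in each bidegree.
The associated graded differential is a sum of maps $\partial_j$. Up to a
unit, $\partial_j$ raises the exponents of $v_{-j}$ and $x_j$ in a basis
element by one, and it gives zero if the result is not a basis element.

The graded complex splits according to the differences $d_j$ between the
exponents of $x_j$ and of $v_{-j}$. For each $j$, exactly one of these two
exponents is restricted to $\{0,1\}$. So each possible value of $d_j$ is
realized by two pairs of exponents, except for $d_j=1$ with $j$ even and
$d_j=-1$ with $j$ odd. If there are two pairs for some $j$, the summand is the
cone of the isomorphism $\partial_j$ and is exact. The only remaining summand
is spanned by $\Omega$.
\end{proof}

Since $H$ is flat, the cohomology is an $H$--comodule of rank one and of
weight zero. It defines a group--like element $B_r\in H_{00}$. To write it
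down, note that $C_r/\cA\Omega$ is a sum of complexes of free modules of
finite rank which are exact after every base change, and therefore split.
So there is a linear form $w$ on $\Sigma^{2(r-n)}\ot\Lambda^{2n}$ which
vanishes on the coboundaries and satisfies $w(\Omega)=1$. Regarding it as a
form on $V^{\ot2r}$, we have
\begin{equation}\label{ber}
B_r=\sum_\bi w(e_\bi)\,u_{\bi\bj}\,,
\end{equation}
where $\bj$ lists first the odd and then the even indices, in increasing
order.

Next we compare successive ranks. Let $r>n$. The elements $v_{\pm r}$ have
square zero and commute with all $v_j$ up to units, and
$\Sigma_r/(v_{\pm r})=\Sigma_{r-1}$. Therefore
$v\ot x\mapsto v_{-r}v_rv\ot x$ is a well--defined map of complexes
$C_{r-1}\to C_r$. It commutes with the coaction of $L$, and it maps the
cocycle $\Omega$ of $C_{r-1}$ to a unit multiple of that of $C_r$. It follows
that
\begin{equation}\label{res}
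\pi(B_r)=B_{r-1}\,.
\end{equation}
By \eqref{triv}, $B_n=1$.

Let $r=n+1$ and $B=B_r$. By \eqref{P3} and \eqref{res} we have
$\Phi(B-1)=0$, that is, $(1-D)B=1-D$. We apply $\De$ and multiply by
$D\ot D$, and find $DB\ot DB=D\ot D$. As $H$ is free over the domain $\cA$,
this implies $DB=\pm D$. So $B=1$ or $B=1-2D$. To decide between these,
specialize to $\KK=\QQ$ and $q=1$. The matrix which exchanges $e_{-r}$ and
$e_r$ and fixes the other $e_i$ then satisfies \eqref{rel} with $Q=1$. It
defines a character of $H$ which acts on $\Omega$ by $-1$, and so, by
\eqref{ber}, it has the value $-1$ on $B$. Hence $B_{n+1}=1-2D$.

For $r>n+1$ we show by induction that $B_r^2=1$ and $1-B_r\in2H$. By
\eqref{P3} and \eqref{res}, $\Phi(B_r^2-1)=0$, and $\Phi(1-B_r)$ is divisible
by $2$. Both assertions now follow from Lemma \ref{dense}, applied over $\cA$
and over $\cA/2\cA$.

Thus for all $r>n$ there is a unique $D_r\in H_{00}$ with $B_r=1-2D_r$.
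Being group--like of weight zero, $B_r$ is central (see Section 2). As $H$
has no torsion, $D_r$ is a central idempotent which satisfies \eqref{DD},
$S(D_r)=D_r$, and $\pi(D_r)=D_{r-1}$, where we put $D_r=0$ for $r\le n$. By
\eqref{levi} and Lemma \ref{exc}, some linear form has the value $1$ on
$D_r$. Finally, \eqref{rho} and $\ve(D_r)=0$ show that $\varrho$ vanishes on
$D_rH\times H$ and on $H\times D_rH$. All these properties survive a base
change. With $B_q=B_{n+m}$ and $D=D_{n+m}$ we arrive at the following
theorem.

\begin{theorem}
For every $\KK$, the Hopf superalgebra $\SP$ contains an even central
idempotent $D\ne0$ which satisfies \eqref{DD}. The element $B_q=1-2D$ is
central and group--like, $B_q^2=1$, and $B_q\ne1$ unless $2=0$ in $\KK$. It
describes the coaction on the Koszul cohomology and is given by the
polynomial \eqref{ber} of degree $2n+2m$ in the generators. The quotient
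\[ \SPSO=\SP/(D) \]
is a Hopf superalgebra, and $\varrho$ induces a universal $r$--form on it.
\end{theorem}

\noindent
{\em Remark 5.1.} Scheunert also asks for a preimage of $B_q$ in the
RTT--bialgebra $A(R)$ with similar properties. In the field case, $A(R)$
agrees with $M$ up to the signs of Section 2, by \cite[Section 5]{Sch}. Let
$\tilde B\in M$ be a preimage of length $2r$. A homogeneous element of $M$
which vanishes in $H$ is annihilated by a power of $Q$, and similarly for
bihomogeneous elements of $M\ot M$. So for large $N$ the element
$Q^N\tilde B$ is central and group--like. It has the same square as
$Q^{N+r}$, but is different from $Q^{N+r}$.

\section{The duality of $\SPSO$ and $\Uq$}
We call a finite--dimensional graded $U$--module {\em integral} if it is the
sum of weight spaces with weights $\beta\in\Ga$, on which $K_s$ acts by
$q^{(\alpha_s|\beta)}$.

\begin{theorem}
Let $\KK$ be a field of characteristic zero, and suppose that $q$ is not a
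root of unity.
\begin{itemize}
\item[\rm(a)] The radical of $\varphi$ in $\SP$ is the ideal generated by
$B_q-1$.
\item[\rm(b)] The radical of $\varphi$ in $\Uq$ is zero.
\item[\rm(c)] The pairing induces an isomorphism of $\SPSO$ onto the
sub--Hopf--superalgebra of $\Uq^\circ$ spanned by the matrix elements of all
integral modules.
\end{itemize}
\end{theorem}

To formulate (a) for general $\KK$, let $U_\cA$ be the subalgebra of those
elements of $U$ over $\QQ(q)$ which preserve the $\cA$--span of the $e_\bi$
in every $V^{\ot d}$. Its elements are $\cA$--valued on the $\cA$--form of
$H$, so they define linear forms on $H$ over every $\KK$.

\begin{theorem}
For every $\KK$, an element of $\SP$ is annihilated by $U_\cA$ if and only if
it is a multiple of $D$. Thus $\SPSO$ embeds into
${\rm Hom}_\cA(U_\cA,\KK)$.
\end{theorem}

\begin{proof}[Proof of Theorem 3\,{\rm(a)} and of Theorem 4]
Let $\mathcal U_r$ stand for $U_r$ in the first case and for its integral
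form in the second, and let $N_r\subset H_r$ be its annihilator. We show that
$N_r=D_rH_r$ for all $r\ge0$. Over a field in which $q$ is not a root of
unity, $B_r$ defines a one--dimensional $\Uh$--module of weight zero, which
is trivial. So $X(B_rf)=X(f)$ and, in characteristic zero, $X(D_rf)=0$. The
last equation passes from $\QQ(q)$ to $\cA$, and then to $\KK$. Hence
$D_rH\subset N_r$.

For the converse we use induction, the case $r=0$ being trivial. Any function
with values in $\{0,1\}$ on a finite subset of $\Ga$ is realized by a Laurent
polynomial in the $K_s$ which belongs to $\mathcal U_r$. Indeed, $2\mu_j$ is
in the root lattice. So the Gaussian binomial coefficients
$\binom{\beta_j+e}{l}_{q^2}$, as functions of $\beta=\sum\beta_j\mu_j$, are
realized by such elements. They take values in $\ZZ[q,q^{-1}]$, and for
$\beta_j+e\ge0$ and $l\ge0$ they form a unitriangular matrix. In particular,
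$N_r$ is bigraded.

By Lemma \ref{forms}, $\xi_\bb$ and $\eta_\ba$ are weight vectors of
$\mathcal U_r$, up to factors $G_{-\beta}$. (These factors preserve the
$\cA$--forms of the tensor powers.) Moreover,
$\mathcal U_{r-1}\subset\mathcal U_r$, since $U_{r-1}$ acts trivially on
$e_{\pm r}$, and $X(ht^e)=X(h)$ for $X\in\mathcal U_{r-1}$, $h\in H_{r-1}$.

Now let $f\in N_r\cap(1-D_r)H$. If $X\in\mathcal U_{r-1}$, and if $Z$ is one
of the Laurent polynomials above, then
\[ (XZ)(\Phi_{\ba\bb}(f))=(\eta_\ba XZ\xi_\bb)(f)=0\,. \]
Write $\Phi_{\ba\bb}(f)=\sum h_et^e$ as in \eqref{levi}. Choosing $Z$ so as
to select one exponent, we obtain $h_e\in N_{r-1}=D_{r-1}H_{r-1}$. On the
other hand, \eqref{P3} gives $D_{r-1}\Phi(f)=\Phi(D_rf)=0$. So $\Phi(f)=0$,
and Lemmas \ref{dense} and \ref{exc} show that $f=0$.
\end{proof}

For the remaining two assertions we need the following known facts. The
algebra $U$ has a triangular decomposition. Moreover, if $q$ is not a root of
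unity, the Serre--type and supplementary relations define the Nichols
algebra of the braiding $\theta(\alpha_s,\alpha_{s'})$. That is, the braided
Hopf algebra $U^+$, and likewise $U^-$, has no primitive elements of degree
greater than one. For a formal parameter this is due to Yamane \cite{Yam}. For
numerical $q$ see Ref.~\cite{AAY} and \cite[Theorem 3.1]{Ang}. (The iterated
brackets of Ref.~\cite{Srm} are nested in the opposite direction. This does
not matter, because reversal of words preserves the Nichols ideal of a
symmetric braiding matrix.)

\medskip
\begin{proof}[Proof of Theorem 3\,{\rm(b)}]
We show that $\Uh\to H^\circ$ is injective for every $r$. Filter $\Uh$ by the
number of letters $E_s,F'_s$. The associated graded Hopf algebra is the
bosonization of $U^+\ot U^-$, whose primitive elements all have degree one.
Hence $\Uh$ is pointed, and its skew--primitive elements have filtration
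degree at most one. So the solutions of $\De(X)=X\ot1+G\ot X$, with $G$
group--like, are spanned by $1-G$ and, if $G=G_{\alpha_s}$, by $E_s$ and
$F_s'$. Distinct group--like elements define distinct characters of $\Ga$,
since the form $(\ |\ )$ is non--degenerate and $q$ is not a root of unity.
The elements $E_s$ and $F_s'$ act non--trivially on $V$, and their weights are
distinct and non--zero. Thus our map is injective on the group--like elements
and on each space of skew--primitive elements. A coalgebra map with these
properties, defined on a pointed coalgebra, is injective
\cite[Sections 5.3 and 5.4]{Mon}.
\end{proof}

\begin{proof}[Proof of Theorem 3\,{\rm(c)}]
We regard an integral module as a $\Uh$--module by letting the parity operator
act on the weight $\beta$ by $(-1)^{p(\beta)}$. Let $\cO\subset\Uh^\circ$ be
the Hopf algebra of the matrix elements of these modules, and let $\bar H$ be
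the image of $H$ in it. By (a), we only have to prove that $\cO=\bar H$. We
use induction on $r$, starting with $r=0$. By (b) we may regard $\Uh$ as a
subalgebra of $H^\circ$.

Let $\Uh_L$ be generated by $U_{r-1}$ and the group--like elements, and let
$\Uh_+$ and $\Uh_-$ be generated by $\Uh_L$ together with $E_r$ and $F_r'$,
respectively. On $P^+$, the identity map is the convolution product of $\pi$
and $\Theta$. So every $X\in\Uh_+$ equals $\sum(X_1\circ\pi)(X_2\circ\Theta)$.
Here $X_1\circ\pi\in\Uh_L$, and $X_2\circ\Theta$ is a finite combination of
the $\xi_\bb$. Applying $\tau$ and using $\Uh=\Uh_-\Uh_+$, we obtain
\[ \Uh=\sum_{\ba,\bb}\eta_\ba\,\Uh_L\,\xi_\bb\,. \]
For $f\in\cO$, define $\Phi_{\ba\bb}(f)$ to be the form
$X\mapsto f(\eta_\ba X\xi_\bb)$ on $\Uh_L$. This extends the earlier
definition, and $\Phi$ is injective on $\cO$. Only finitely many entries of
$\Phi(f)$ are non--zero, since the modules are finite--dimensional. By the
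induction hypothesis and \eqref{levi}, they belong to the image $\bar L$ of
$L$ in $\Uh_L^*$. Eqn.~\eqref{P1} remains true. Indeed, it follows from
$t(X_-X_+)=t(X_-)t(X_+)$ for $X_\pm\in\Uh_\pm$, and from the identities
$\sum X_1\,t(X_2)\doteq X$ for $X=\xi_\bb,\eta_\ba$, which hold in $\Uh$.

Let $T$ be the operator
$(h_{\ba\bb})\mapsto(\kappa_{\ba\bb}h_{\ba\bb}t)$ on the finitely supported
families in $\bar L$. It preserves $\Phi(\bar H)$. We claim that every family
is mapped into $\Phi(\bar H)$ by some power of $T$. It suffices to treat a
family with a single entry $\pi(h)$, at the place $(\ba,\bb)$, where $h$ is a
monomial. By \eqref{P2}, $\Phi(hy^\ba x^\bb)$ is a non--zero multiple of a
$T$--translate of this family, plus entries at places with
$|\ba'|+|\bb'|>|\ba|+|\bb|$. Computing in $M$, we see that these further
entries are combinations of monomials of smaller height than $h$. The claim
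follows by induction on the height. Since $\Phi$ is injective, we conclude
that
\[ \text{for every $f\in\cO$ there is an $N$ with $ft^N\in\bar H$}\,. \]

If $r=n+1$, then $t$ is invertible in $\bar H$, and we are done. Otherwise we
apply the proof of Lemma \ref{dense} to the right $H$--module $\cO/\bar H$.
In place of $P^-$ we take the Hopf algebra $P$ of the restrictions of $\cO$
to $\Uh_-$. It contains the image of $P^-$, it has a bijective antipode, it is
graded by the non--positive degrees, and the forms $\eta_\ba\in\Uh_-$ are
defined on it. The coaction $\rho:\cO/\bar H\to(\cO/\bar H)\ot P$ satisfies
$\rho(fh)=\rho(f)\rho(h)$ for $h\in H$. Nothing else about the module was used
in that proof. Hence no non--zero element of $\cO/\bar H$ is annihilated by a
power of $t$, and $\cO=\bar H$.
\end{proof}

\section{The case $q^2=-1$}
The relations of $\SP$ make sense over $\ZZ[q,q^{-1}]$. We now show that
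$1+q^2$ has to be inverted.

\begin{theorem}
Let $\KK$ be a field in which $q^2=-1$. Then $1$ is the only group--like
element of $\SP$ whose square is $1$. Moreover, over $\ZZ[q,q^{-1}]$ there is
an element which is annihilated by $1+q^2$ and whose image over $\KK$ is not
zero. In particular, $\SP$ is not flat over $\ZZ[q,q^{-1}]$.
\end{theorem}
\begin{proof}
Let $r=n+m$, and let $H'$ be the Hopf algebra of rank $r$ in which all indices
are even. In the purely even case we have never divided by $1+q^2$. So Lemmas
\ref{forms}, \ref{cell}, \ref{dense} and Eqn.~\eqref{triv} hold for $H'$ over
every $\ZZ[q,q^{-1}]$--algebra.

Over $\KK$ all $\lam_i$ are equal to $q$. The data of $H$ and $H'$ then differ
only in the signs $\si_{ij}$ with $|i|\ne|j|$. Put $\gamma(i,j)=-1$ if
$n<|i|<|j|$, and $\gamma(i,j)=1$ otherwise. The diagonal operators
$e_\bi\mapsto\prod_{k<l}\gamma(i_k,i_l)\,e_\bi$ commute with $a$ and $b$ and
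conjugate the two braid generators into each other, at every position. They
give an isomorphism of bigraded coalgebras $H\to H'$ with $1\mapsto1$ and
$u_{\bi\bj}\mapsto\pm u_{\bi\bj}$.

A group--like element spans a one--dimensional bicomodule, so it is
bihomogeneous. If its square is $1$, it lies in $H_{00}$, and by \eqref{triv}
it is equal to $1$. Next, the relation $(\lam_1-\lam_r)x_1^2=0$ shows that
$(1+q^2)x_1^2=0$ over $\ZZ[q,q^{-1}]$. But $x_1^2$ is a standard monomial of
$H'$, so it is not zero over $\KK$.
\end{proof}

\section{Discussion}
Theorem 3 shows that the two constructions mentioned in the introduction
differ exactly by the Berezinian. In particular, the finite--dimensional
graded $\SPSO$--comodules are the same as the integral $\Uq$--modules, with
the same homomorphisms, subobjects and tensor products.

This settles a further conjecture of \cite[Section 7]{Sch}. For $n=m=1$, the
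module $V\ot V$ has two submodules $V_4$ and $\overline V_4$. Scheunert
observes that they are $\mathrm{SPO}_q(2|2)$--subcomodules if and only if
$t_{2,-2}^2=0$ and $t_{-2,2}^2=0$, respectively. By Lemma \ref{exc}, each of
these squares generates the non--zero ideal $(D)$. Hence $V_4$ and
$\overline V_4$ are not $\mathrm{SPO}_q(2|2)$--subcomodules, while by Theorem
3 they are $\mathrm{SPSO}_q(2|2)$--subcomodules, as he predicted.

We have kept to the basis of the root system chosen in Refs.~\cite{Srm} and
\cite{Sch}. This choice enters Lemmas \ref{indep} and \ref{dense} and the
explicit form of the cocycle $\Omega$. Other bases, and the supergroups whose
orthogonal part has odd dimension, have not been treated here. Also, the
coefficients in \eqref{ber} are obtained by solving a finite system of linear
equations. It would be useful to have a closed formula for them.

\end{document}
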